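\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\pa}[1]{\kk\langle #1\rangle}
\newcommand{\cpa}[1]{\kk\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Jac}[1]{\mathcal{P}(#1)}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Min}{M_{\operatorname{in}}}
\newcommand{\Mout}{M_{\operatorname{out}}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
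\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[DWZ-mutations of arbitrary modules]{Derksen-Weyman-Zelevinsky mutations\\ of arbitrary modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 16G20, 16W60}

\begin{document}

\begin{abstract}
We give a short proof of Labardini-Fragoso's theorem that the mutation of any module over a Jacobian algebra, of finite or infinite dimension, is a module over the mutated Jacobian algebra.
\end{abstract}

\maketitle

\tableofcontents

\begin{flushright}
\small Simplify, simplify.\\ \textit{Henry David Thoreau}
\end{flushright}

\section{Introduction}

In 2008, Derksen, Weyman and Zelevinsky \cite{DWZ1} freed the reflections of Bernstein-Gelfand-Ponomarev \cite{BGP} from the restriction to sinks and sources. After equipping a quiver $Q$ with a potential $S$, they gave a rule for mutating the finite-dimensional modules over the Jacobian algebra $\Jac{Q,S}$, and with it they went on to settle several conjectures on cluster algebras \cite{DWZ2}. Buan-Iyama-Reiten-Smith \cite[\S7]{BIRS} turned the rule into an equivalence between categories of finite-length modules, taken modulo the simple at the mutated vertex. Keller-Yang \cite[Corollary~4.6]{KY} obtained an equivalence of this kind, not confined to finite dimension, from a derived equivalence of Ginzburg dg algebras.

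The explicit rule was carried over to modules of arbitrary dimension by Labardini-Fragoso \cite{LF}. His main theorem \cite[Propositions~6.7 and~6.12, Theorem~6.16]{LF} says that, for every decorated $\Jac{Q,S}$-module $\cM$ and every vertex $k$ lying on no $2$-cycle, the rule produces a decorated module $\mu_k(\cM)$ over $\Jac{\mu_k(Q,S)}$. Our purpose is to give a short proof of this theorem, in the same generality; see Proposition~\ref{prop:main} and Theorem~\ref{thm:main}.

The rule yields a representation $\ol M$ of the premutated quiver, and two things must be shown. The first is that infinite linear combinations of paths act on $\ol M$. In \cite{LF} the action is written down as a sum of five kinds of terms, and multiplicativity is checked by expanding a product. The second, and harder, is that $\ol M$ is killed by the Jacobian ideal. This ideal is a topological closure, and nothing forces the annihilator of an infinite-dimensional module to be closed. The argument in \cite{LF}, the only one we know of, builds on \cite{LS}. It analyzes the indecomposable projectives and their radicals, applies the outcome to the premutation and to its opposite, and proceeds by cases according to the endpoints of a relation.

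We pass to the closure before any module enters the picture. Put $\Lambda=\Jac{Q,S}$. To each series $u$ of paths in the premutated quiver, with no term $e_k$, we attach a rectangular matrix $\Psi(u)$ over $\Lambda$. The map $\Psi$ is continuous and satisfies
\[
\Psi(uv)=\Psi(u)\,G\,\Psi(v)
\]
for a fixed matrix $G$ of second derivatives of $S$. The arrows leaving and entering $k$ form a column $\bb$ and a row $\ba$ with $G\bb=0$ and $\ba G=0$. It follows that the series $u$ with $\Psi(u)$ of the form $\bb x+y\ba$ make up a closed ideal. This ideal contains the cyclic derivatives, hence the whole Jacobian ideal. Now, given a module $M$, the arrows of $\ol M$ at $k$ provide linear maps $L$ and $R$ with
\[
RL=G,\qquad L\bb=0,\qquad \ba R=0.
\]
The first equation says that $u\mapsto L\Psi(u)R$ is multiplicative. The other two say that it kills the Jacobian ideal. That is the entire proof.

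\begin{remark}
Several ingredients are borrowed. The substitution $\psi$ of \S\ref{subsec:prep} and the splitting of a path at its two ends come from \cite[\S6.1]{LF}, and our action is that of \cite[Definition~6.6]{LF} written with matrices. The evaluation of the cyclic derivatives follows \cite[Proposition~10.7]{DWZ1}. Products of the form $UGU'$ go back to Brown \cite{Brown} and Munn \cite{Munn}. Lemma~\ref{lem:closed} is an instance of linear compactness, which is also used in \cite[\S13]{DWZ1} and \cite{LF}; for another way of handling closures of ideals see \cite[Lemma~3.2 and Proposition~3.3]{BIRS}. What we contribute is the use of $\Psi$ to settle both points at once, through Lemma~\ref{lem:key}. The only result we use without proof is the splitting theorem of \cite{DWZ1}, which is needed to define $\mu_k(Q,S)$ in the first place.
\end{remark}

We fix notation in \S\ref{sec:QP} and prove the closedness lemma in \S\ref{sec:closed}. The main theorem is proved in \S\ref{sec:mutation}. In \S\ref{sec:further}, which is not needed for that proof, we derive isomorphism preservation, compatibility with duality and involutivity of the premutation from a single lemma of linear algebra.

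The ground field $\kk$ is arbitrary. Quivers are finite and have no loops. Modules are left modules, with no condition on their dimension and no topology.

\section{Quivers with potential and their mutations}\label{sec:QP}

Let $Q=(Q_0,Q_1,h,t)$ be a quiver. In a path $c_1\cdots c_d$ we have $t(c_i)=h(c_{i+1})$, and $e_v$ is the trivial path at $v$. The complete path algebra $A=\cpa{Q}$ consists of all possibly infinite linear combinations of paths. Those involving only paths of length at least $n$ form the ideal $\mm^n$, and these ideals define the topology of $A$.

A \emph{potential} $S\in A$ is a possibly infinite linear combination of cycles, and $(Q,S)$ is called a \emph{QP}. For a path $w$ of length $1$ or $2$ and a cycle $c$ of length $d$, let $\partial_w(c)$ be the sum of the paths $q$, taken over those among the $d$ rotations of $c$ that have the form $wq$. This extends to potentials by linearity and continuity. The \emph{Jacobian ideal} $J(S)$ is the closure of the two-sided ideal generated by the $\partial_c(S)$ with $c\in Q_1$. The \emph{Jacobian algebra} is $\Lambda=\Jac{Q,S}=A/J(S)$. We use the same symbol for an element or ideal of $A$ and for its image in $\Lambda$.

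Fix a vertex $k$ that lies on no $2$-cycle, and put $e=1-e_k$. Let $a_1,\dots,a_s$ be the arrows with head $k$, and $b_1,\dots,b_r$ those with tail $k$. In a cycle, every $b_j$ has some $a_i$ on its right and every $a_i$ has some $b_j$ on its left, cyclically speaking. Therefore
\begin{equation}\label{eq:second}
\sum_{i=1}^s a_i\,\partial_{b_ja_i}(S)=\partial_{b_j}(S),\qquad
\sum_{j=1}^r \partial_{b_ja_i}(S)\,b_j=\partial_{a_i}(S).
\end{equation}
Rotating cycles changes no derivative, so we may assume $S\in eAe$.

\begin{defi}[{\cite[\S5]{DWZ1}}]
The quiver $\wt Q$ is obtained from $Q$ by adding an arrow $[b_ja_i]:t(a_i)\to h(b_j)$ for each pair $(i,j)$, and replacing the $a_i$ and $b_j$ by arrows $a_i^*$ and $b_j^*$ in the opposite direction. For $x\in eAe$, let $[x]\in\cpa{\wt Q}$ be the result of replacing every factor $b_ja_i$ by $[b_ja_i]$. The \emph{premutation} of $(Q,S)$ is $\wt\mu_k(Q,S)=(\wt Q,\wt S)$, where
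\[
\wt S=[S]+\sum_{i,j}b_j^*[b_ja_i]a_i^*.
\]
\end{defi}

The quiver $\wt Q$ again has no loops and no $2$-cycles through $k$. We write $\wt A=\cpa{\wt Q}$. With $c$ standing for an arrow of $Q$ not incident to $k$, the cyclic derivatives of $\wt S$ are
\begin{equation}\label{eq:derivatives}
\begin{aligned}
\partial_c(\wt S)&=[\partial_c(S)], &
\partial_{[b_ja_i]}(\wt S)&=[\partial_{b_ja_i}(S)]+a_i^*b_j^*,\\
\partial_{a_i^*}(\wt S)&=\sum_{j=1}^r b_j^*[b_ja_i],\qquad &
\partial_{b_j^*}(\wt S)&=\sum_{i=1}^s [b_ja_i]a_i^*.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 4.6, Propositions 3.7 and 4.5]{DWZ1}}]\label{thm:splitting}
The arrows of $\wt Q$ can be divided between two QPs $(\wt Q_{\red},\wt S_{\red})$ and $(\wt Q_{\triv},\wt S_{\triv})$ on the vertex set $Q_0$, in such a way that:
\begin{itemize}
\item $\wt S_{\red}$ involves no $2$-cycles, while $\wt S_{\triv}$ involves only $2$-cycles and its cyclic derivatives span the arrow space of $\wt Q_{\triv}$;
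\item some $\kk$-algebra automorphism $\varphi$ of $\wt A$ fixing every $e_v$ takes $\wt S_{\red}+\wt S_{\triv}$ to $\wt S$, up to rotation of cycles.
\end{itemize}
For any such $\varphi$, the restriction of $\varphi$ to $\cpa{\wt Q_{\red}}$ induces an isomorphism $\ol\varphi:\Jac{\wt Q_{\red},\wt S_{\red}}\to\Jac{\wt Q,\wt S}$.
\end{theorem}

One calls $\varphi$ a \emph{splitting}, and $\mu_k(Q,S)=(\wt Q_{\red},\wt S_{\red})$ the \emph{mutation} of $(Q,S)$ at $k$.

\section{Linear equations over Jacobian algebras}\label{sec:closed}

The algebras $\Lambda/\mm^n$ are finite-dimensional. Since $A$ is complete and $J(S)$ is closed, $\Lambda$ is their inverse limit. We give matrices over $\Lambda$ the topology of entrywise convergence.

\begin{lemma}\label{lem:closed}
For any column $X\in\Lambda^{p\times1}$ and any row $Y\in\Lambda^{1\times q}$, the subspace $\{Xx+yY\mid x\in\Lambda^{1\times q},\ y\in\Lambda^{p\times 1}\}$ is closed in $\Lambda^{p\times q}$.
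\end{lemma}

\begin{proof}
Let $U$ lie in the closure. For each $n$, the solutions $(x,y)$ of $Xx+yY=U$ over $\Lambda/\mm^n$ form a non-empty finite-dimensional affine space $Z_n$. For $N\geq n$, the images of the $Z_N$ in $Z_n$ form a descending chain of non-empty affine subspaces, which must stabilize at some $Z_n'$. Taking $N$ large enough for both $n$ and $n+1$, we see that $Z'_{n+1}$ maps onto $Z'_n$. So there is a compatible sequence of solutions, and its limit is a solution over $\Lambda$.
\end{proof}

\section{The Derksen-Weyman-Zelevinsky mutation of a module}\label{sec:mutation}

\subsection{Preparation}\label{subsec:prep}

Call a path of $\wt Q$ \emph{outer} if neither of its endpoints is $k$. A non-trivial outer path is uniquely a product of pieces of three types: arrows $c$ of $Q$ not incident to $k$, arrows $[b_ja_i]$, and paths $a_i^*b_j^*$. Define $\psi$ on outer paths, multiplicatively and with values in $e\Lambda e$, by $\psi(e_v)=e_v$ and
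\[
\psi(c)=c,\qquad \psi([b_ja_i])=b_ja_i,\qquad \psi(a_i^*b_j^*)=-\partial_{b_ja_i}(S).
\]
Each piece goes to an element with the same endpoints. These endpoints are distinct, so the element lies in $\mm$. Hence outer paths of length at least $2n$ go into $\mm^n$, and $\psi$ extends to a continuous algebra homomorphism
\[
\psi:e\wt Ae\to e\Lambda e,\qquad\text{with }\psi([x])=x\text{ for }x\in eAe.
\]

Set $a_0^*=b_0^*=e$. Every path of $\wt Q$ other than $e_k$ can be written in exactly one way as
\begin{equation}\label{eq:factor}
b_j^*\,q\,a_i^*,\qquad\text{with $q$ outer},\quad 0\le j\le r,\quad 0\le i\le s.
\end{equation}
Indeed, one splits off the leftmost arrow if the head is $k$, and the rightmost arrow if the tail is $k$. Let $\nn\subseteq\wt A$ be the closed ideal of series in which $e_k$ has coefficient zero. Then
\begin{equation}\label{eq:generate}
\wt A=\kk1\oplus\nn,\qquad \nn=\sum_{j=0}^r\sum_{i=0}^s b_j^*\,(e\wt Ae)\,a_i^*.
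\end{equation}

Index rows and columns from $0$, and let $E_{ji}$ denote the matrix units. For a path written as in \eqref{eq:factor}, put
\[
\Psi(b_j^*\,q\,a_i^*)=\psi(q)E_{ji}.
\]
Paths of length at least $2n+2$ go to matrices with entries in $\mm^n$, so this defines a continuous linear map $\Psi:\nn\to\Lambda^{(r+1)\times(s+1)}$. Let $G\in\Lambda^{(s+1)\times(r+1)}$ be the matrix with entries $G_{ij}=\psi(a_i^*b_j^*)$, and let $\ba$ and $\bb$ collect the arrows of $Q$ at $k$:
\[
G=\begin{pmatrix}e&0\\0&\big(-\partial_{b_ja_i}(S)\big)_{i,j\geq1}\end{pmatrix},\qquad
\begin{aligned}\ba&=(0,a_1,\dots,a_s),\\ \bb&=(0,b_1,\dots,b_r)^{\mathsf T}.\end{aligned}
\]
By \eqref{eq:second}, we have $\ba G=0$ and $G\bb=0$ over $\Lambda$.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item $\Psi(uv)=\Psi(u)\,G\,\Psi(v)$ for all $u,v\in\nn$.
\item If $u\in J(\wt S)$, then $u\in\nn$ and $\Psi(u)=\bb x+y\ba$ for some row $x$ and some column $y$ over $\Lambda$.
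\end{enumerate}
\end{lemma}

\begin{proof}
(1) By linearity and continuity we may take paths $u=b_j^*qa_i^*$ and $v=b_{j'}^*q'a_{i'}^*$. The product $qa_i^*b_{j'}^*q'$ is zero or an outer path, so
\[
\Psi(uv)=\psi(qa_i^*b_{j'}^*q')E_{ji'}=\psi(q)\,G_{ij'}\,\psi(q')E_{ji'}=\Psi(u)\,G\,\Psi(v).
\]

(2) Let $I$ be the subspace of all $u\in\nn$ such that $\Psi(u)$ has the form $\bb x+y\ba$. It is closed, by Lemma~\ref{lem:closed} and the continuity of $\Psi$. If $\Psi(u)=\bb x+y\ba$ and $v\in\nn$, then (1) and $\ba G=0$, $G\bb=0$ give
\[
\Psi(uv)=\bb\,\big(xG\Psi(v)\big),\qquad \Psi(vu)=\big(\Psi(v)Gy\big)\,\ba .
\]
As $\wt A=\kk1\oplus\nn$, this shows that $I$ is a two-sided ideal of $\wt A$. Finally, $\Psi$ sends the two derivatives in the first line of \eqref{eq:derivatives} to $\partial_c(S)E_{00}=0$ and $(\partial_{b_ja_i}(S)-\partial_{b_ja_i}(S))E_{00}=0$, while
\[
\Psi(\partial_{a_i^*}(\wt S))=\bb\,(a_i,0,\dots,0),\qquad
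\Psi(\partial_{b_j^*}(\wt S))=(b_j,0,\dots,0)^{\mathsf T}\,\ba .
\]
So $I$ is a closed ideal containing all cyclic derivatives of $\wt S$, and therefore $J(\wt S)\subseteq I$.
\end{proof}

\subsection{\texorpdfstring{The quiver representation $\ol M$}{The premutated quiver representation}}\label{subsec:rep}

We recall the construction of \cite[\S10]{DWZ1} and \cite[\S6.2]{LF}. A \emph{decorated $\Lambda$-module} is a pair $\cM=(M,V)$, where $M$ is a $\Lambda$-module and $V=(V_v)_{v\in Q_0}$ is a family of vector spaces. Put $M_v=e_vM$, $\Min=\bigoplus_{i=1}^sM_{t(a_i)}$ and $\Mout=\bigoplus_{j=1}^rM_{h(b_j)}$. The elements $a_i$, $b_j$ and $\partial_{b_ja_i}(S)$ are the components of linear maps
\[
\Min\xrightarrow{\ \alpha\ }M_k\xrightarrow{\ \beta\ }\Mout\xrightarrow{\ \gamma\ }\Min,
\]
and $\alpha\gamma=0$, $\gamma\beta=0$ by \eqref{eq:second}. Choose a retraction $\rho:\Mout\to\ker\gamma$ of the inclusion and a section $\sigma:\ker\alpha/\im\gamma\to\ker\alpha$ of the projection. Set
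\[
\ol M_k=\frac{\ker\gamma}{\im\beta}\oplus\im\gamma\oplus\frac{\ker\alpha}{\im\gamma}\oplus V_k,
\qquad
\ol V_k=\frac{\ker\beta}{\ker\beta\cap\im\alpha},
\]
and define $\Mout\xrightarrow{\ \ol\alpha\ }\ol M_k\xrightarrow{\ \ol\beta\ }\Min$ by
\[
\ol\alpha(m)=(-\rho(m)+\im\beta,\,-\gamma(m),\,0,\,0),\qquad
\ol\beta(m_1,m_2,m_3,m_4)=m_2+\sigma(m_3).
\]
From these formulas we read off
\begin{equation}\label{eq:three}
\ol\beta\ol\alpha=-\gamma,\qquad \ker\ol\alpha=\im\beta,\qquad \im\ol\beta=\ker\alpha .
\end{equation}

For $v\neq k$ put $\ol M_v=M_v$ and $\ol V_v=V_v$. Then $\ol M=eM\oplus\ol M_k$ is a representation of $\wt Q$, that is, a module over the ordinary path algebra $\pa{\wt Q}$. The $b_j^*$ and $a_i^*$ act by the components of $\ol\alpha$ and $\ol\beta$, the arrow $[b_ja_i]$ acts as $b_ja_i$, and the remaining arrows act as they do on $M$.

\subsection{\texorpdfstring{$\ol M$ is a $\Jac{\wt\mu_k(Q,S)}$-module}{It is a module over the premutated Jacobian algebra}}

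A module is \emph{locally nilpotent} if each of its elements is killed by all paths of some length $n$, and \emph{nilpotent} if one $n$ serves for all elements.

\begin{prop}\label{prop:main}
The action of $\pa{\wt Q}$ on $\ol M$ extends in exactly one way to an $\wt A$-module structure such that
\begin{equation}\label{eq:corner}
x\cdot m=\psi(x)(em)\qquad\text{for all }x\in e\wt Ae,\ m\in\ol M .
\end{equation}
For this structure, $J(\wt S)\cdot\ol M=0$. If $\cM$ is locally nilpotent, nilpotent or finite-dimensional, then $(\ol M,\ol V)$ has the same property.
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{eq:generate}. For existence, use the action of $\pa{\wt Q}$ and the equality $e\ol M=eM$ to define linear maps
\begin{align*}
L&:M^{r+1}\to\ol M, & L(m_0,\dots,m_r)&=\textstyle\sum_{j=0}^r b_j^*(em_j),\\
R&:\ol M\to M^{s+1}, & R(m)&=(a_0^*m,\dots,a_s^*m).
\end{align*}
Let matrices over $\Lambda$ act on columns of elements of $M$. By \eqref{eq:three} we have $\ol\beta\ol\alpha=-\gamma$, $\ol\alpha\beta=0$ and $\alpha\ol\beta=0$, which say respectively that
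\[
RL=G,\qquad L\bb=0,\qquad \ba R=0 .
\]
For $z\in\kk$ and $u\in\nn$, define an endomorphism of $\ol M$ by
\[
\eta(z1+u)=z\id+L\,\Psi(u)\,R .
\]
For $u,v\in\nn$, Lemma~\ref{lem:key}(1) gives
\[
\eta(u)\eta(v)=L\,\Psi(u)\,G\,\Psi(v)\,R=\eta(uv),
\]
so $\eta$ makes $\ol M$ an $\wt A$-module. For $u\in J(\wt S)$, Lemma~\ref{lem:key}(2) gives
\[
\eta(u)=L(\bb x+y\ba)R=0 .
\]

For $x\in e\wt Ae$ we have $\Psi(x)=\psi(x)E_{00}$, which is \eqref{eq:corner}. In particular, the $e_v$ with $v\neq k$, hence also $e_k=1-e$, and the arrows not incident to $k$ act as prescribed in \S\ref{subsec:rep}. So do the starred arrows, because $\Psi(b_j^*)=e_{h(b_j)}E_{j0}$ and $\Psi(a_i^*)=e_{t(a_i)}E_{0i}$ for $i,j\geq1$.

Lastly, suppose that the paths of length $n$ in $Q$ kill the $s+1$ entries of $R(m)$. Then so does $\mm^n$, the left ideal that they generate, and hence the paths of length $2n+2$ in $\wt Q$ kill $m$. This proves both claims about nilpotency. The claim about finite dimension is clear.
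\end{proof}

\begin{remark}
All that we used about $\ol M_k$ is $\ol\beta\ol\alpha=-\gamma$, $\ol\alpha\beta=0$ and $\alpha\ol\beta=0$. So the same proof applies to each of the four descriptions of $\ol M$ in \cite[\S6.2]{LF}.
\end{remark}

\subsection{\texorpdfstring{The mutation $\mu_k(\cM)$}{The mutation}}

\begin{defi}[{\cite[Definitions 6.14 and 6.15]{LF}}]
The \emph{premutation} of $\cM$ is $\wt\mu_k(\cM)=(\ol M,\ol V)$, with the module structure of Proposition~\ref{prop:main}. Given a splitting $\varphi$, the \emph{mutation} $\mu_k(\cM)$ is the same pair, with $u\in\cpa{\wt Q_{\red}}$ acting on $\ol M$ as $\varphi(u)$.
\end{defi}

\begin{theorem}\label{thm:main}
Let $(Q,S)$ be a QP, let $k$ be a vertex lying on no $2$-cycle of $Q$, and let $\cM$ be any decorated $\Jac{Q,S}$-module. Then $\wt\mu_k(\cM)$ is a decorated $\Jac{\wt\mu_k(Q,S)}$-module and, for every splitting, $\mu_k(\cM)$ is a decorated $\Jac{\mu_k(Q,S)}$-module.
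\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:main}. The second follows by pulling back along the isomorphism $\ol\varphi$ of Theorem~\ref{thm:splitting}.
\end{proof}

\section{Isomorphism preservation, duality and involutivity}\label{sec:further}

We now recover \cite[Theorems 8.1, 9.1 and 9.4, Proposition~9.2]{LF}. Involutivity is stated for the premutation, as in the last of these; we do not discuss its reformulation through right-equivalences of modules.

For linear maps $X\xrightarrow{f}W\xrightarrow{g}Y$ write $D(f,g)=\ker g/(\ker g\cap\im f)$. In \S\ref{subsec:rep}, the image of $\ol\alpha$ is the sum of the first two summands of $\ol M_k$, and the kernel of $\ol\beta$ is the sum of the first and the last. Thus
\begin{equation}\label{eq:defect}
D(\ol\alpha,\ol\beta)\cong V_k,\qquad D(\alpha,\beta)=\ol V_k .
\end{equation}
These kernels and images are already computed in the proof of \cite[Theorem~10.13]{DWZ1}. The next lemma shows that \eqref{eq:three} and \eqref{eq:defect} characterize $\ol M_k$.

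\begin{lemma}\label{lem:factorization}
Let $X\xrightarrow{f}W\xrightarrow{g}Y$ and $X\xrightarrow{f'}W'\xrightarrow{g'}Y$ be linear maps with $gf=g'f'$, $\ker f=\ker f'$, $\im g=\im g'$ and $D(f,g)\cong D(f',g')$. Then there is an isomorphism $\delta:W\to W'$ with $\delta f=f'$ and $g'\delta=g$.
\end{lemma}

\begin{proof}
Choose a complement $C$ of $\im(gf)$ in $\im g$, and a linear map $\tau:C\to W$ with $g\tau=\id_C$. Choose a complement $D$ of $\ker g\cap\im f$ in $\ker g$. Since $g^{-1}(\im(gf))=\im f+\ker g=\im f\oplus D$, we get
\[
W=\im f\oplus\tau(C)\oplus D\cong (X/\ker f)\oplus C\oplus D(f,g).
\]
In these coordinates $f$ is the quotient map to the first summand, and $g$ sends $(x+\ker f,c,d)$ to $gf(x)+c$. The same description, with the same $C$, holds for $W'$.
\end{proof}

Write $(-)^\vee=\Hom_\kk(-,\kk)$. The dual $\cM^\vee=(M^\vee,V^\vee)$ is a decorated module over $\Jac{Q^{\op},S^{\op}}=\Lambda^{\op}$. Reversing paths identifies $\wt\mu_k(Q^{\op},S^{\op})$ with the opposite of $\wt\mu_k(Q,S)$, and we use opposite splittings for the two. Let $\varepsilon$ be the continuous homomorphism from $A$ to the complete path algebra of $\wt\mu_k^2(Q,S)$ that sends $a_i\mapsto a_i^{**}$ and $b_j\mapsto -b_j^{**}$, and fixes the vertices and the other arrows.

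\begin{theorem}\label{thm:further}
Let $\cM$ be a decorated $\Lambda$-module.
\begin{enumerate}
\item The isomorphism class of $\wt\mu_k(\cM)$ depends only on that of $\cM$, and not on $\rho$ or $\sigma$.
\item $\wt\mu_k(\cM^\vee)\cong\wt\mu_k(\cM)^\vee$ and $\mu_k(\cM^\vee)\cong\mu_k(\cM)^\vee$.
\item The pullback of $\wt\mu_k^2(\cM)$ along $\varepsilon$ is isomorphic to $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:generate}, $\wt A$ is generated as an abstract algebra by $e\wt Ae$ and the arrows incident to $k$. The analogous statement holds for $A$, for the same reason. So, to compare two modules that agree away from $k$ as modules over the subalgebra cut out by $e$, it is enough to find an isomorphism between their spaces at $k$ that commutes with the arrows incident to $k$. Lemma~\ref{lem:factorization} will provide it each time.

(1) Transporting along an isomorphism, we need only compare two choices of $(\rho,\sigma)$ for the same $\cM$. Both satisfy \eqref{eq:three}, \eqref{eq:corner} and \eqref{eq:defect}, so the lemma applies.

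(2) Reversal of paths commutes with $\psi$, so $\ol{M^\vee}$ and $\ol M^\vee$ agree away from $k$ by \eqref{eq:corner}. For $M^\vee$, the roles of $\alpha,\beta,\gamma$ are played by $\beta^\vee,\alpha^\vee,\gamma^\vee$. Any linear map $f$ satisfies $\ker f^\vee=(\im f)^\perp$ and $\im f^\vee=(\ker f)^\perp$. Hence \eqref{eq:three} dualizes to
\[
\ol\alpha^\vee\ol\beta^\vee=-\gamma^\vee,\qquad \ker\ol\beta^\vee=\im\alpha^\vee,\qquad \im\ol\alpha^\vee=\ker\beta^\vee,
\]
which is \eqref{eq:three} for $M^\vee$. Moreover,
\[
D(g^\vee,f^\vee)=\frac{(\im f)^\perp}{(\im f+\ker g)^\perp}\cong\Big(\frac{\im f+\ker g}{\im f}\Big)^{\!\vee}\cong D(f,g)^\vee .
\]
For $(f,g)=(\ol\alpha,\ol\beta)$ this gives the last hypothesis of the lemma, and for $(f,g)=(\alpha,\beta)$ it matches the decorations. The assertion about $\mu_k$ follows by pulling back along the splitting.

(3) We have $\partial_{a_i^*b_j^*}(\wt S)=[b_ja_i]$. So the map $\wt\psi$ attached to $(\wt Q,\wt S)$ in \S\ref{subsec:prep} sends $\varepsilon(b_ja_i)=-b_j^{**}a_i^{**}$ to $[b_ja_i]$. By continuity, $\wt\psi\varepsilon(x)=[x]$ for all $x\in eAe$. Applying \eqref{eq:corner} twice, we find that $\varepsilon(x)$ acts on $eM$ as $\psi([x])=x$. Thus the two modules agree away from $k$.

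For $\ol M$, the roles of $\alpha,\beta,\gamma$ are played by $\ol\alpha,\ol\beta,\beta\alpha$. Let $f$ and $g$ be the maps with components $a_i^{**}$ and $-b_j^{**}$ in $\wt\mu_k^2(\cM)$. Applying \eqref{eq:three} and \eqref{eq:defect} to both premutations gives
\begin{gather*}
gf=\beta\alpha,\qquad \ker f=\im\ol\beta=\ker\alpha,\qquad \im g=\ker\ol\alpha=\im\beta,\\
D(f,g)\cong\ol V_k=D(\alpha,\beta).
\end{gather*}
So the lemma applies to $(f,g)$ and $(\alpha,\beta)$. The decoration of $\wt\mu_k^2(\cM)$ at $k$ is $D(\ol\alpha,\ol\beta)\cong V_k$.
\end{proof}

\begin{coro}
Fix a splitting. For decorated $\Lambda$-modules $\cM$ and $\cN$,
\[
\cM\cong\cN\iff\wt\mu_k(\cM)\cong\wt\mu_k(\cN)\iff\mu_k(\cM)\cong\mu_k(\cN).
\]
\end{coro}

\begin{proof}
In the first equivalence, the forward implication is Theorem~\ref{thm:further}(1). For the converse, apply (1) to $(\wt Q,\wt S)$ and then use (3). The second equivalence holds because $\ol\varphi$ is an isomorphism.
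\end{proof}

\end{document}
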